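\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ub}{{\underline{u}}}
\newcommand{\Cb}{\underline{C}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Eb}{\underline{E}}
\newcommand{\Qb}{\underline{Q}}
\newcommand{\chib}{{\underline{\chi}}}
\newcommand{\etab}{{\underline{\eta}}}
\newcommand{\mub}{{\underline{\mu}}}
\newcommand{\ab}{{\underline{\alpha}}}
\newcommand{\bb}{{\underline{\beta}}}
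\newcommand{\hch}{\widehat{\chi}}
\newcommand{\hchb}{\widehat{\chib}}
\newcommand{\trch}{\tr\chi}
\newcommand{\trchb}{\tr\chib}
\newcommand{\rhoc}{\check{\rho}}
\newcommand{\sic}{\check{\sigma}}
\newcommand{\vkp}{\varkappa}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\nab}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\g}{\mathbf{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}_{(0)}}
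\newcommand{\Iout}{\int_{\mathrm{out}}}
\newcommand{\Iin}{\int_{\mathrm{in}}}

\title{A short proof of the exterior stability of Minkowski spacetime\\ with borderline decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christodoulou and Klainerman established the stability of Minkowski spacetime in 1993, and ten years later Klainerman and Nicol\`o treated the exterior region by means of a double null foliation. In 2024, Shen showed that exterior stability persists at the borderline rate of decay, where the bounds on the data are scale invariant. We give a short proof of Shen's theorem, under the same hypotheses and with all of its estimates. The proof reduces the problem to three linear differential inequalities for functions of two variables.
\end{abstract}

\section{Introduction}

\subsection{Einstein vacuum equations and the Cauchy problem}
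The Einstein vacuum equations for a Lorentzian $4$--manifold $(\M,\g)$ read
\begin{equation}\label{EVE}
\mathbf{Ric}(\g)=0.
\end{equation}
Their initial data consist of a Riemannian $3$--manifold $(\Si_0,g)$ and a symmetric $2$--tensor $k$, subject to the constraints
\[
\mathrm{Scal}(g)=|k|^2-(\tr k)^2,\qquad \sdiv k=d(\tr k).
\]
By the theorems of Choquet-Bruhat \cite{cb} and Choquet-Bruhat--Geroch \cite{cbg}, smooth data determine a unique maximal globally hyperbolic solution of \eqref{EVE}. All data in this paper are smooth. The Euclidean metric with $k=0$ gives Minkowski spacetime, and the stability problem asks for a description of the developments of nearby data.

\subsection{Previous works on the stability of Minkowski spacetime}
In the terminology of \cite{Shen24}, the data are \emph{$(s,q)$--asymptotically flat} if near infinity
\[
g_{ij}-\de_{ij}=o_{q+1}(r^{-\frac{s-1}{2}}),\qquad k_{ij}=o_q(r^{-\frac{s+1}{2}}).
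\]
The subscript counts derivatives, each of which gains a factor $r^{-1}$, and a Schwarzschild term is subtracted from $g$ when $s\geq 3$.

Global stability was first proved by Christodoulou and Klainerman \cite{CK}, for $s=4$. Klainerman and Nicol\`o \cite{KN} gave another proof in the exterior region, that is, in the domain of dependence of the complement of a compact set. Proofs in wave coordinates and their generalizations are due to Lindblad--Rodnianski \cite{LR}, Hintz--Vasy \cite{HV} and, in the exterior, Hintz \cite{Hintz}. Bieri \cite{Bieri} lowered the decay to $s=2$. Shen used the $r^p$--weighted estimates of Dafermos--Rodnianski \cite{DR} to revisit the exterior problem \cite{Shen22} and to obtain global stability for $s>1$ \cite{Shen23}. The range $s>1$ has since been treated in Newman--Unti gauge by Luk--Oh--Warnick \cite{LOW} and in wave coordinates by LeFloch--Ma \cite{LM}. We refer to \cite{Survey} for a survey.

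\subsection{Exterior stability with borderline decay}
At $s=1$ the assumptions become invariant under scaling. The following result is stated precisely in Theorem \ref{main}.

\begin{thm}[Main theorem, rough version; Shen \cite{Shen24}]\label{rough}
Suppose that $(1,3)$--asymptotically flat data are small outside a compact set $K$. Then the future development of $\Si_0\setminus K$ carries a global double null foliation with complete outgoing cones, and its Ricci coefficients and curvature satisfy quantitative decay estimates.
\end{thm}

Data with borderline decay are constructed in \cite{SW,ChK}. Shen \cite{Shen26} has recently proved global stability at $s=1$ under an additional weighted $L^2$ condition on the data. This condition fails for some of the data in \cite{ChK} to which Theorem \ref{rough} applies. The works \cite{LOW,LM} do not include the endpoint. To our knowledge, \cite{Shen24} contains the only previous proof of Theorem \ref{rough}.

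That proof is a bootstrap on all the norms in Section \ref{secnorms}, whose weights depend on the component and on the number of derivatives. It estimates the four renormalized Bianchi pairs one after another, using trilinear estimates from \cite{Shen23}. It then improves the norms on the spheres in fifteen propositions, which use $L^p$ elliptic theory.

\subsection{Outline of the proof}
We work in the gauge of \cite{Shen24}, make every quantity dimensionless, and measure it in the algebra $H^2(S)$. The solution is then described by four functions of the optical coordinates $(u,\ub)$. Two of them, $E$ and $\Eb$, measure the curvature. The other two, $X$ and $Y$, measure the quantities that we transport along incoming and outgoing cones, respectively. Let
\[
R=\tfrac12(\ub-u),\qquad x=|u|/R\in(0,1],\qquad D_3=2R\,\pr_u,\qquad D_4=2R\,\pr_\ub ,
\]
and let $\la>0$ be small. Under the two bootstrap assumptions $X\leq\ep$ and $Y\leq\ep x^{-2\la}$, we prove
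\begin{align}
D_3E+D_4\Eb&\leq(1+2\la)\Eb+Cx^{\la/4}\big(x^{-1}E+\Eb\big),\label{I1}\\
D_3X&\leq Cx^{-1/4}\big(X+Y+\Eb^{1/2}\big),\label{I2}\\
D_4Y&\leq 2\la Y+C\big(X+E^{1/2}\big).\label{I3}
\end{align}
An integrating factor for \eqref{I1} and one application of Gronwall's lemma to \eqref{I2}--\eqref{I3} close the bootstrap. The norms of \cite{Shen24} are read off at the end.

The simplification has three sources.
\begin{enumerate}
\item We do not renormalize the Bianchi equations. They are then linear in the curvature, and the product rule in $H^2(S)$ bounds all error terms. Giving the last pair the weight $x^{1-\la}$ allows us to sum the four pairs into \eqref{I1}.
\item Small negative powers of $x$ are integrable along incoming cones. In the incoming transport equations we therefore need not track coefficients or individual decay rates. We transport as many quantities as possible in this direction, including $\chi$ with two derivatives. Only five are left for the outgoing direction.
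\item The function $X$ controls the Gauss curvature of the spheres, and hence their area and their Sobolev constants. The only elliptic estimate we need is an integration by parts.
\end{enumerate}

Several ingredients are borrowed. The null frame, which goes back to Taylor \cite{Taylor}, and the strategy of losing a small power in the energy estimate and regaining it by incoming transport are those of \cite{Shen24}. Energy estimates on Bianchi pairs appear in \cite{Holzegel,LuRo,Shen22}, and the pairs are summed with constant coefficients in \cite{Shen26}. A variable like $x$ is used near spacelike infinity in \cite{Friedrich,HV,OO}, and our integrating factor is in the spirit of Alinhac's ghost weight \cite{Alinhac}. The quantities of Definition \ref{renorm}, and the cancellations in their transport equations, come from \cite{CK,KR,LuRo}. The trace inequality in Section \ref{secrec} is a variant of those in \cite{CK}.

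\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{secpre} fixes the gauge and lists the equations.
\item Section \ref{secmain} states the main theorem and derives it from three intermediate results.
\item Section \ref{secboot} contains the calculus on the spheres.
\item Section \ref{sechyp} proves and integrates \eqref{I1}, and Section \ref{sectr} does the same for \eqref{I2}--\eqref{I3}.
\item Section \ref{secrec} recovers the norms of \cite{Shen24}.
\item Appendix \ref{app} gives, for completeness, the standard local continuation argument.
\end{itemize}

\section{Preliminaries}\label{secpre}

\subsection{Geometry set-up}
Let $K\subset\Si_0$ be compact. We identify the closure of $\Si_0\setminus K$ with $[w_0,\infty)\times\mathbb{S}^2$, where $w_0$ is the area radius of $\pr K$, and call the first coordinate $w$. Let $u$ and $\ub$ be the outgoing and incoming optical functions with $-u=\ub=w$ on $\Si_0$, and put $u_0=-w_0$. Their level sets $C_u$ and $\Cb_\ub$ meet in spheres $S=S(u,\ub)$. We write $\ga$, $\in$, $\nab$, $\K$ and $r$ for the metric, area form, connection, Gauss curvature and area radius of $S$. Set
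\[
L=-\grad u,\qquad \Lb=-\grad\ub,\qquad \g(L,\Lb)=-\frac{1}{2\Om^2},\qquad e_3=2\Lb,\qquad e_4=2\Om^2L.
\]
In angular coordinates that are constant along $e_4$, we have $e_4=\pr_\ub$ and $\Om^2e_3=\pr_u+b$, with $b$ tangent to $S$. Given an orthonormal frame $(e_1,e_2)$ of $S$, the Ricci coefficients and curvature components are
\begin{align*}
\chi_{AB}&=\g(\D_Ae_4,e_B), & \eta_A&=\tfrac12\g(\D_3e_4,e_A), & \om&=\tfrac14\g(\D_4e_4,e_3),\\
\chib_{AB}&=\g(\D_Ae_3,e_B), & \etab_A&=\tfrac12\g(\D_4e_3,e_A), & \zeta_A&=\tfrac12\g(\D_Ae_4,e_3),\\
\alpha_{AB}&=\Rm_{A4B4}, & \beta_A&=\tfrac12\Rm_{A434}, & \rho&=\tfrac14\Rm_{3434},\\
\ab_{AB}&=\Rm_{A3B3}, & \bb_A&=\tfrac12\Rm_{A334}, & \sigma&=\tfrac14{}^*\Rm_{3434}.
\end{align*}
Since $L$ and $\Lb$ are null gradients, the other Ricci coefficients vanish and
\begin{equation}\label{lapse}
\zeta=-\etab,\qquad 2\nab\log\Om=\eta+\etab,\qquad e_4(\log\Om)=-\om .
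\end{equation}
In Minkowski spacetime $2\Om=1$, $\trch=1/r$ and $\trchb=-4/r$.

We denote by $\hch,\hchb$ the traceless parts of $\chi,\chib$, and by $\nab_3,\nab_4$ the projections of $\D_3,\D_4$ to $S$. For a $1$--form $\xi$,
\[
{}^*\xi_A=\in_{AB}\xi_B,\qquad \curl\xi=\in_{AB}\nab_A\xi_B,\qquad (\nab\hot\xi)_{AB}=\nab_A\xi_B+\nab_B\xi_A-\ga_{AB}\sdiv\xi .
\]
The symbol $\phi*\phi'$ stands for a bilinear expression in $\phi$ and $\phi'$ built from $\ga$, $\in$ and numerical constants. Either factor may be a tuple of tensors.

\subsection{Null structure equations}
\begin{df}\label{renorm}
Let $\om^\dagger$ solve $\nab_3\om^\dagger=\sigma$ with $\om^\dagger=0$ on $\Si_0$. We set
\begin{gather*}
\rhoc=\rho-\tfrac12\hch\cdot\hchb,\qquad \sic=\sigma-\tfrac12\in_{AB}\hch_{AC}\hchb_{CB},\\
\mu=-\sdiv\eta-\rhoc,\qquad \mub=-\sdiv\etab-\rhoc,\qquad \vkp=\nab\om+{}^*\nab\om^\dagger-\beta .
\end{gather*}
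\end{df}

The identities in this subsection and the next are the general null frame equations of a vacuum metric \cite[Chapter 7]{CK}, specialized to our frame. The incoming equations are
\begin{equation}\label{in}
\begin{aligned}
\nab_3\trch&=-\tfrac12\trchb\trch-2\mu+2|\eta|^2, & \nab_3\trchb&=-\tfrac12(\trchb)^2-|\hchb|^2,\\
\nab_3\hch&=\nab\hot\eta-\tfrac12\trchb\,\hch-\tfrac12\trch\,\hchb+\eta*\eta,\quad & \nab_3\hchb&=-\trchb\,\hchb-\ab,\\
\nab_3\om&=\rho+(\eta,\etab)*(\eta,\etab), & \nab_3\etab&=\chib\cdot(\eta-\etab)+\bb .
\end{aligned}
\end{equation}
The outgoing equations are
\begin{equation}\label{out}
\begin{aligned}
\nab_4\trch&=-\tfrac12(\trch)^2-2\om\trch-|\hch|^2,\\
\nab_4\hch&=-(\trch+2\om)\hch-\alpha,\\
\nab_4\eta&=\chi\cdot(\etab-\eta)-\beta,\\
\nab_4\trchb&=(2\om-\tfrac12\trch)\trchb-2\mub+2|\etab|^2,\\
\nab_4\hchb&=(2\om-\tfrac12\trch)\hchb+\nab\hot\etab-\tfrac12\trchb\,\hch+\etab*\etab .
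\end{aligned}
\end{equation}
The Codazzi, torsion and Gauss equations, together with Definition \ref{renorm}, give
\begin{equation}\label{hodge}
\begin{aligned}
\sdiv\hch&=\tfrac12\nab\trch-\beta+\chi*\etab,\quad & (\sdiv\eta,\curl\eta)&=(-\mu-\rhoc,\ \sic),\\
\sdiv\hchb&=\tfrac12\nab\trchb+\bb+\chib*\etab, & (\sdiv\etab,\curl\etab)&=(-\mub-\rhoc,\ -\sic),\\
\nab\om+{}^*\nab\om^\dagger&=\vkp+\beta, & \K&=-\tfrac14\trch\trchb-\rhoc .
\end{aligned}
\end{equation}

\subsection{Bianchi equations}
Put
\[
\psi_0=\alpha/\sqrt2,\quad \psi_1=\beta,\quad \psi_2=(\rho,\sigma),\quad \psi_3=\bb,\quad \psi_4=\ab/\sqrt2,\quad \psi_{-1}=\psi_5=0,
\]
and
\[
\DD_0\psi_1=\tfrac1{\sqrt2}\nab\hot\beta,\quad \DD_1\psi_2=\nab\rho+{}^*\nab\sigma,\quad \DD_2\psi_3=-(\sdiv\bb,\curl\bb),\quad \DD_3\psi_4=-\sdiv\ab .
\]
Let $\DD_j^*$ be the $L^2(S)$--adjoint of $\DD_j$. The Bianchi equations are, for $j=0,1,2,3$,
\begin{equation}\label{bianchi}
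\begin{aligned}
\nab_3\psi_j&=\DD_j\psi_{j+1}-\tfrac{j+1}2\trchb\,\psi_j+(\eta,\etab)*\psi_{j+1}+\hch*\psi_{j+2},\\
\nab_4\psi_{j+1}&=-\DD_j^*\psi_j-\tfrac{4-j}2\trch\,\psi_{j+1}+2(j-1)\om\,\psi_{j+1}+\etab*\psi_j+\hchb*\psi_{j-1}.
\end{aligned}
\end{equation}
We need the exact form of only one of the starred products, namely the last term in
\begin{equation}\label{rho3}
\nab_3\rho=-\sdiv\bb-\tfrac32\trchb\,\rho+(\eta,\etab)*\bb-\tfrac12\hch\cdot\ab .
\end{equation}

\section{Main theorem}\label{secmain}

\subsection{Fundamental norms}\label{secnorms}
We recall the norms of \cite{Shen24}. Fix $\de_0,\de>0$; in \cite{Shen24} they satisfy $\de_0\ll\de\ll1$. Let
\[
\Ga_g=\Big(\trch-\frac1r,\ \trchb+\frac4r,\ \hch,\ \om,\ \etab\Big),\qquad \Ga_b=\big(\eta,\ \zeta,\ r^{-1}\log(2\Om)\big),\qquad \Ga_w=\hchb .
\]
For $i=g,b,w$, the tuple $\Ga_i^{(1)}$ consists of $\Ga_i$ and $r\nab\Ga_i$, together with $r(\beta,\rhoc,\sic,\mub,\vkp)$ if $i=g$, with $r\mu$ if $i=b$, and with $r\bb$ if $i=w$. Let $\Ga_i^{(2)}=(\Ga_i^{(1)},r\nab\Ga_i^{(1)})$. Writing
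\[
[f]_{p,a}=\sup_{u,\ub}\Big(\frac{|u|}{r}\Big)^a r^{-2/p}\|f\|_{L^p(S(u,\ub))},
\]
we define
\begin{align*}
\mo={}&[r\Ga_g^{(1)}]_{4,0}+[r\Ga_g^{(2)}]_{4,\de}+[r\Ga_b]_{4,\de_0}+[r\Ga_b^{(1)}]_{4,3\de_0}+[r\Ga_b^{(2)}]_{4,\de+2\de_0}\\
&+[r\Ga_w]_{4,\de_0}+[r\Ga_w^{(1)}]_{4,\de}+[r\Ga_w^{(2)}]_{4,\frac12+\de+\de_0}\\
&+[r^4\nab^2(\nab\trch,\nab\trchb,\vkp,\mub)]_{2,\de}+[r^4\nab^2\mu]_{2,\de+3\de_0}\\
&+[r^3\nab\bb]_{2,\de+\de_0}+[r^3\nab\ab]_{2,1+\de_0}+\sup\frac{|\log(2\Om)|}{\log(3r/|u|)}+\sup\Big|1-\frac{\ub-u}{2r}\Big| .
\end{align*}
Let $C_u^V$ and $\Cb_\ub^V$ be the parts of the two cones between $\Si_0$ and $S(u,\ub)$, with the measures $d\ga\,d\ub'$ and $\Om^2d\ga\,du'$. The flux norm is
\begin{align*}
\mr=\sum_{q=0}^2\sup_{u,\ub}\Big\{&|u|^\de\big\|r^{\frac12-\de}(r\nab)^q(\alpha,\beta,\rhoc,\sic)\big\|_{L^2(C_u^V)}+|u|^{\frac12+2\de}\big\|r^{-2\de}(r\nab)^q\bb\big\|_{L^2(C_u^V)}\\
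&+|u|^\de\big\|r^{\frac12-\de}(r\nab)^q(\beta,\rhoc,\sic,\bb)\big\|_{L^2(\Cb_\ub^V)}+|u|^{\frac12+2\de}\big\|r^{-2\de}(r\nab)^q\ab\big\|_{L^2(\Cb_\ub^V)}\Big\}.
\end{align*}
Finally, with $\mathfrak d$ ranging over $r\nab_3$, $r\nab_4$ and $r\nab$, the norm of the data is
\[
\II=\sup_{S\subset\Si_0\setminus K}\Big\{\sum_{q=0}^3\|\mathfrak d^q(\Ga_g,\Ga_b,\Ga_w)\|_{L^2(S)}+\sum_{q=0}^2r\|\mathfrak d^q(\alpha,\ab)\|_{L^2(S)}+\Big|1-\frac wr\Big|\Big\}.
\]

\subsection{Statement of the main theorem}
Constants denoted by $C$, or implicit in $\les$ and $\simeq$, depend only on $\de_0$ and $\de$.

\begin{thm}[Main theorem; Shen \cite{Shen24}]\label{main}
Let $(\Si_0,g,k)$ be a vacuum initial data set with $\II\leq\ep_0$. If $\ep_0$ is small enough, the maximal future development $(\M,\g)$ of $\Si_0\setminus K$, with its boundary $C_{u_0}$ attached, has the following properties.
\begin{enumerate}
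\item It is foliated by the spheres $S(u,\ub)$ with $u\leq u_0$ and $\ub\geq|u|$. Every cone $C_u$, $u\leq u_0$, is future complete.
\item $\mo\les\ep_0$ and $\mr\les\ep_0$.
\end{enumerate}
\end{thm}

The statement in \cite{Shen24} also assumes $(1,3)$--asymptotic flatness, which we shall not need.

\subsection{Dimensionless unknowns}
Fix $\la=\frac1{10}\min(\de_0,\de,\frac14)$, and put
\[
R=\tfrac12(\ub-u),\qquad x=|u|/R,\qquad D_3=2R\Om^2\nab_3,\qquad D_4=2R\nab_4 .
\]
Then $\ub/2\leq R\leq\ub$, $x=1$ on $\Si_0$, and
\begin{equation}\label{Dx}
D_3R=-R,\qquad D_4R=R,\qquad D_3x=-(2-x),\qquad D_4x=-x .
\end{equation}
Thus $x$ decreases to the future along both cones and can be used as a parameter on each. For a function $f(u,\ub)$ we write
\[
\Iout f=\int_{|u|}^\ub f(u,\ub')\frac{d\ub'}{2R}=\int_x^1f\,\frac{dx'}{x'},\qquad 
\Iin f=\int_{-\ub}^u f(u',\ub)\frac{du'}{2R}=\int_x^1f\,\frac{dx'}{2-x'} .
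\]
These integrals invert $D_4$ and $D_3$, respectively.

\medskip\noindent\textbf{Convention.} \emph{From now on every geometric quantity is multiplied by the power $R^n$ that makes it dimensionless, and keeps its name.} Thus $n=0$ for $\Om$; $n=1$ for the Ricci coefficients, for $\om^\dagger$, and for the operators $\nab$, $\sdiv$, $\curl$, $\DD_j$; and $n=2$ for the curvature components and for $\K,\mu,\mub,\vkp$. Contractions are still taken with $\ga$. By \eqref{Dx}, the equations \eqref{lapse}--\eqref{rho3} remain valid provided that, on a quantity with exponent $n$, we read
\begin{equation}\label{rule}
2\Om^2\nab_3\ \text{ as }\ D_3+n,\qquad\qquad 2\nab_4\ \text{ as }\ D_4-n .
\end{equation}
The Minkowski values are now $\trch=\K=1$ and $\trchb=-4$. We integrate on $S$ with the measure $R^{-2}d\ga$, write $|\phi|_p$ for the resulting $L^p$ norm, and set
\[
\|\phi\|_q^2=\sum_{l\leq q}|\nab^l\phi|_2^2,\qquad \|\phi\|=\|\phi\|_2 .
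\]
The corresponding inner products are $\langle\cdot,\cdot\rangle_q$ and $\langle\cdot,\cdot\rangle$. In orthonormal frames, these are the usual Sobolev norms of $(S,R^{-2}\ga)$. The squared norm of a tuple is the sum of the squared norms of its entries.

\begin{df}
Let $G=(\trch-1,\ \trchb+4,\ \hch,\ \om,\ \om^\dagger,\ \etab)$ and
\begin{align*}
\XX&=(G,\ \vkp,\ \mub,\ \nab\trchb), & X&=\|\XX\|,\\
\YY&=(4\Om^2-1,\ \eta,\ \hchb,\ \nab\trch,\ x^{2\la}\mu), & Y&=\|\YY\|.
\end{align*}
With the weights $m_0=m_1=m_2=1$ and $m_3=x^{1-\la}$, let
\[
E=\sum_{j=0}^3m_j\|\psi_j\|^2,\qquad \Eb=\sum_{j=0}^3m_j\|\Om\psi_{j+1}\|^2 .
\]
\end{df}
Norms such as $X$ and $Y$ are locally Lipschitz in $(u,\ub)$. Differential inequalities for them are meant almost everywhere on each cone.

\subsection{Main intermediate results}
For $\ub_*>w_0$ and $0<t\leq u_0+\ub_*$, consider the region
\[
\kk_t=\{u\leq u_0,\ \ \ub\leq\ub_*,\ \ 0\leq u+\ub<t\}.
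\]
In the next three theorems we assume that $\II\leq\ep_0$ with $\ep_0$ small, that the solution and its foliation are smooth on $\kk_t$, and that in $\kk_t$
\begin{equation}\label{BA}
X\leq\ep,\qquad Y\leq\ep x^{-2\la},\qquad\text{where }\ep=\ep_0^{2/3}.
\end{equation}

\begin{thm}\label{M1}
On every sphere of $\kk_t$ we have $\ \displaystyle\Iout x^{2\la}E+x^{2\la}\Iin\Eb\les\ep_0^2$.
\end{thm}

\begin{thm}\label{M2}
In $\kk_t$ we have $X\les\ep_0$ and $Y\les\ep_0x^{-2\la}$.
\end{thm}

\begin{thm}\label{M3}
The norms $\mo$ and $\mr$, taken over $\kk_t$, satisfy $\mo+\mr\les\ep_0$.
\end{thm}

They are proved in Sections \ref{sechyp}, \ref{sectr} and \ref{secrec}, in this order.

\subsection{Proof of the main theorem}
Fix $\ub_*$. Let $t_*$ be the supremum of those $t$ for which the solution and its foliation exist on $\kk_t$ and satisfy \eqref{BA}. Local existence and Lemma \ref{data} below give $t_*>0$. Suppose that $t_*<u_0+\ub_*$. By Proposition \ref{cont} the solution extends past $t_*$. By Theorem \ref{M2} and continuity, \eqref{BA} persists for a short time, which is a contradiction. Hence $t_*=u_0+\ub_*$.

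By uniqueness, the solutions for different $\ub_*$ fit together on $\{u\leq u_0,\ \ub\geq|u|\}$, and Theorem \ref{M3} gives $\mo+\mr\les\ep_0$ there. The affine length of a generator of $C_u$ is $\int2\Om^2d\ub$. It is infinite because $\Om^2\gtrsim x^{\la/4}$ by \eqref{coef}.

It remains to see that $\M'=\{u<u_0,\ \ub\geq|u|\}$ is the whole future development. Since $u$ and $\ub$ are monotone along causal curves, $\M'$ is a globally hyperbolic development of $\Si_0\setminus K$, hence an open subset of $\M$. Let $c$ be a timelike curve from $\Si_0\setminus K$ to a point $p\in\M$. The compact set $J^-(p)\cap\Si_0$ lies in some $\{w_1\leq w\leq w_2\}$ with $w_1>w_0$. Null generators join each point of $c\cap\M'$ to the initial spheres $w=|u|$ and $w=\ub$, so this point lies in the compact subset $\{w_1\leq|u|\leq\ub\leq w_2\}$ of $\M'$. Thus $c\cap\M'$ is open and closed in $c$, and $p\in\M'$. This proves Theorem \ref{main}.\qed

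\section{Bootstrap assumptions and first consequences}\label{secboot}

\subsection{Sobolev inequalities and initial bounds}
\begin{lem}\label{sob}
Suppose that on a sphere $S$ we have $\K-1=f_1+f_2$, where $\ep'=|f_1|_1+|f_2|_2$ is small enough. Then $|r/R-1|\les\ep'$, and all tensors on $S$ satisfy
\begin{equation}\label{sobolev}
\begin{gathered}
|\phi|_4\les\|\phi\|_1,\qquad |\phi|_6^3\les|\phi|_4^2\|\phi\|_1,\qquad |\phi|_\infty\les\|\phi\|,\\
\|\phi*\phi'\|_q\les\|\phi\|\,\|\phi'\|_q\qquad(q\leq2).
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
We use the metric $R^{-2}\ga$, whose total area is $A_S=4\pi r^2/R^2$. By Gauss--Bonnet,
\[
|A_S-4\pi|\leq|\K-1|_1\leq\ep'(1+A_S^{1/2}).
\]
Hence $|A_S-4\pi|\leq|\K-1|_1\les\ep'$.

A disc of area $A$ and perimeter $\ell$ on a surface satisfies $4\pi A\leq\ell^2+2\int_0^A(A-y)\K^*(y)\,dy$, where $\K^*$ is the decreasing rearrangement of its Gauss curvature \cite[Theorem 1]{Topping}. Therefore
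\[
4\pi A\leq\ell^2+A^2+2A|\K-1|_1,
\]
and $\pi A\leq\ell^2$ whenever $A\leq A_S/2$. Given a smooth domain $U\subset S$, choose for each boundary circle the smaller disc that it bounds. Modulo $2$, the indicator function of $U$ differs by a constant from the sum of the indicator functions of these discs. So the discs cover $U$ or its complement, and $\pi\min(|U|,|S\setminus U|)\leq|\pr U|^2$.

As is well known (see \cite[Section 5.2]{Chr}), this isoperimetric inequality implies $|f|_2\les|\nab f|_1+|f|_1$ for functions and $|\phi|_\infty\les|\nab\phi|_4+|\phi|_4$ for tensors. Taking $f=|\phi|^2$ and $f=|\phi|^3$ gives the first line of \eqref{sobolev}. The second line follows from the Leibniz rule and H\"older's inequality.
\end{proof}

\begin{lem}\label{data}
If $\II\leq\ep_0$, then on the initial spheres
\[
X+Y+E^{1/2}+\Eb^{1/2}+\|(G,\eta,\hchb,\log2\Om)\|_3\les\ep_0 .
\]
\end{lem}
\begin{proof}
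On $\Si_0$ we have $R=w$, $|r/R-1|\les\ep_0$ and $\om^\dagger=0$. So the hypothesis bounds the last term above, as well as $\|(\alpha,\ab,\nab_3\om)\|$, where $\nab_3\om$ is rescaled by $R^2$. The Gauss equation and the equation for $\nab_3\om$ express $\K-1$ as a sum of linear and quadratic terms in these quantities. The linear terms are small in $L^2$ and the quadratic terms in $L^1$, so \eqref{sobolev} holds.

The equation for $\nab_3\om$ now bounds $\|\rho\|$, and \eqref{hodge} bounds $\|(\beta,\bb,\sigma,\mu,\mub,\vkp)\|$. The exponential series gives $\|(2\Om)^n-1\|\les\ep_0$ for $|n|\leq2$.
\end{proof}

From now on we assume \eqref{BA}. By \eqref{hodge},
\[
\K-1=\mub+\sdiv\etab-\tfrac14(\trch\trchb+4),
\]
and the last bracket is a sum of linear and quadratic terms in $G$. Lemma \ref{sob} therefore applies on every sphere with $\ep'\les X$, and we obtain
\begin{equation}\label{round}
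|r/R-1|+\|\K-1\|_1\les X\leq\ep .
\end{equation}
We shall use \eqref{sobolev} without further comment.

\subsection{Commutation identities}
Let $\theta_3=2\Om^2\chib+\ga$ and $\theta_4=2\chi-\ga$. Note that $\theta_4$ is linear in $G$.

\begin{lem}\label{evol}
For $i=3,4$ and $q\leq2$ we have
\begin{gather}
[D_i,\nab]\phi=\theta_i*\nab\phi+\nab\theta_i*\phi,\qquad \big|[D_i,\nab^q]\phi\big|_2\les\|\theta_i\|\,\|\phi\|_q,\label{comm}\\
D_i\|\phi\|_q^2\leq2\langle D_i\phi,\phi\rangle_q+C\|\theta_i\|\,\|\phi\|_q^2.\label{evolution}
\end{gather}
\end{lem}
\begin{proof}
The flows of $2R\Om^2e_3$ and $2Re_4$ map spheres to spheres. The corresponding Lie derivatives satisfy $\mathcal L_i\ga=2\Pi_i$, with $\Pi_3=2\Om^2\chib$ and $\Pi_4=2\chi$. On a covariant tensor, $D_i$ equals $\mathcal L_i$ minus the action of $\Pi_i$ on each index, and $[\mathcal L_i,R^{-1}\nab]$ is given by the variation of the Christoffel symbols. Hence
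\[
[D_i,\nab]\phi=\frac{D_iR}{R}\nab\phi-\Pi_i\cdot\nab\phi+\nab\Pi_i*\phi=-\theta_i\cdot\nab\phi+\nab\theta_i*\phi .
\]
Iterating gives $[D_i,\nab^q]\phi=\sum_{l\leq q}\nab^l\theta_i*\nab^{q-l}\phi$, which proves \eqref{comm}. The measure $R^{-2}d\ga$ has logarithmic derivative $\tr\theta_i$, and \eqref{evolution} follows.
\end{proof}

By \eqref{lapse} we have $D_4\Om^n=-2n\om\Om^n$. For $|n|\leq2$, \eqref{evolution} then gives $D_4\|\Om^n\|\leq C\ep\|\Om^n\|$, so that $\|\Om^n\|\les x^{-C\ep}$. Together with $2\nab\Om=\Om(\eta+\etab)$ and \eqref{BA}, this yields
\begin{equation}\label{coef}
\|\Om^n\|\les x^{-\la/4}\quad(|n|\leq2),\qquad \|\Om\|_3+\|\theta_3\|\les x^{-3\la},\qquad \|\theta_4\|\les\ep .
\end{equation}

\subsection{Integration by parts on the spheres}
\begin{lem}
For $j=0,1,2,3$ and tensors $\phi,\phi'$ of the appropriate types,
\begin{equation}\label{ibp}
\big|\langle\Om\DD_j\phi,\phi'\rangle-\langle\phi,\Om\DD_j^*\phi'\rangle\big|\les\|\Om\|_3\|\phi\|\,\|\phi'\| .
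\end{equation}
For any tensor $U$, with $\sdiv$ and $\curl$ acting on its last index,
\begin{equation}\label{ell}
\|U\|_3\les\|(\sdiv U,\ \curl U,\ U)\| .
\end{equation}
\end{lem}
\begin{proof}
Reordering at most three derivatives of $\phi$ produces only the terms $\K*\phi$, $\K*\nab\phi$ and $\nab\K*\phi$. By \eqref{round}, their $L^2$ norms are $\les\|\phi\|$. For $l\leq2$ it follows that
\[
|\nab^l(\Om\DD_j\phi)-\Om\DD_j\nab^l\phi|_2\les\|\Om\|_3\|\phi\|,
\]
where $\DD_j$ acts on the indices of $\phi$, and likewise for $\DD_j^*$. One integration by parts, with $|\nab\Om|_\infty\les\|\Om\|_3$, proves \eqref{ibp}.

For any tensor $V$, integration by parts gives
\[
|\nab V|_2^2=|\sdiv V|_2^2+|\curl V|_2^2+\int_S\K\,V*V .
\]
Take $V=\nab^2U$ and reorder the derivatives in $\sdiv V$ and $\curl V$. The last integral is $\les|\K|_4|V|_2|V|_4\les\|U\|\,\|U\|_3$, and \eqref{ell} follows.
\end{proof}

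\section{Hyperbolic estimates (proof of Theorem \ref{M1})}\label{sechyp}

\begin{prop}
Inequality \eqref{I1} holds.
\end{prop}
\begin{proof}
Write $\varphi_j=\Om\psi_j$. By \eqref{lapse} and \eqref{rule}, the equations \eqref{bianchi} become
\begin{align*}
D_3\psi_j&=2\Om\DD_j\varphi_{j+1}-\big(2+(j+1)\Om^2\trchb\big)\psi_j+\Om(\eta,\etab)*\varphi_{j+1}+\Om\hch*\varphi_{j+2},\\
D_4\varphi_{j+1}&=-2\Om\DD_j^*\psi_j+(j-2)\varphi_{j+1}+G*\varphi_{j+1}+\Om\etab*\psi_j+\Om\hchb*\psi_{j-1}.
\end{align*}
Apply \eqref{evolution} to both equations and add. We estimate the two principal terms together by \eqref{ibp}, and all products by \eqref{BA} and \eqref{coef}. This gives
\begin{align*}
D_3\|\psi_j\|^2+D_4\|\varphi_{j+1}\|^2\leq{}&(2j-4+C\ep)\|\varphi_{j+1}\|^2\\
&+Cx^{-3\la}\big(\|\psi_j\|^2+\|(\psi_{j-1},\psi_j)\|\,\|\varphi_{j+1}\|\big)\\
&+Cx^{-\la/4}\|\psi_j\|\,\|\varphi_{j+2}\| .
\end{align*}
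Multiply by $m_j$ and sum over $j$, noting that $D_3m_3\leq0$ and $D_4m_3=-(1-\la)m_3$. The first line, together with the derivatives of $m_3$, contributes at most $(1+\la+C\ep)\Eb$. Since $m_j\leq m_{j-1}$, the second line contributes at most $Cx^{-3\la}(E+(E\Eb)^{1/2})$. The third line occurs only for $j\leq2$, where $m_j/m_{j+1}\leq x^{\la-1}$, and so contributes at most $Cx^{\frac\la4-\frac12}(E\Eb)^{1/2}$. We conclude by $C\ep\leq\la$, $x^{-3\la}\leq x^{\frac\la4-\frac12}$ and $x^{-1/2}(E\Eb)^{1/2}\leq x^{-1}E+\Eb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
Let $C$ be the constant in \eqref{I1}, and define
\[
W=R^{-1-2\la}\exp\Big(\frac{4(C+2)}{\la}\,x^{\la/4}\Big)\simeq R^{-1-2\la}.
\]
By \eqref{Dx},
\[
D_3W\leq-Cx^{\frac\la4-1}W,\qquad D_4W\leq-\big(1+2\la+Cx^{\la/4}\big)W .
\]
Hence \eqref{I1} implies $\pr_u(WE)+\pr_\ub(W\Eb)\leq0$. We integrate this over the triangle $\{u'\leq u,\ \ub'\leq\ub,\ u'+\ub'\geq0\}$ and use Lemma \ref{data}:
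\[
\int_{|u|}^\ub(WE)(u,\ub')\,d\ub'+\int_{-\ub}^u(W\Eb)(u',\ub)\,du'\les\ep_0^2\int_{|u|}^\infty\frac{dw}{w^{1+2\la}}\les\frac{\ep_0^2}{|u|^{2\la}} .
\]
It remains to multiply by $|u|^{2\la}$ and to recall that $R$ varies by at most a factor $2$ along $\Cb_\ub$.
\end{proof}

\section{Transport and 2D--elliptic estimates (proof of Theorem \ref{M2})}\label{sectr}

\subsection{Elliptic estimates}
We apply \eqref{ell} to $\eta$, $\etab$, $\hch$, $\hchb$ and the $2$--tensor $\om\ga+\om^\dagger\!\in$. For the last three tensors, $\curl U=\pm{}^*\!\sdiv U$, and the divergence of the last one is $\nab\om+{}^*\nab\om^\dagger$. Hence \eqref{hodge} supplies the right side of \eqref{ell} in each case. Since $\|\hchb*G\|\les\ep Y$, and since $\nab\trch$ and $\nab\trchb$ are entries of $\YY$ and $\XX$, we obtain
\begin{equation}\label{top}
\begin{aligned}
\|(\om,\om^\dagger,\etab)\|_3&\les X+\ep Y+\|(\psi_1,\psi_2)\|,\\
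\|G\|_3+x^{2\la}\|\eta\|_3&\les X+Y+\|(\psi_1,\psi_2)\|,\\
\|\hchb\|_3&\les X+Y+\|\psi_3\| .
\end{aligned}
\end{equation}

\subsection{Estimates along incoming cones}
\begin{prop}\label{propin}
Let $\Qb=X+Y+\Eb^{1/2}$. Then $\|D_3\XX\|\les x^{-7\la}\Qb$, and \eqref{I2} holds.
\end{prop}
\begin{proof}
Consider the tuples
\[
\Ga=(1,\ G,\ \eta,\ \hchb),\qquad Z=(\XX,\ \YY,\ \mu,\ \nab\Ga,\ \psi_1,\ \psi_2,\ \psi_3).
\]
Every Ricci coefficient is linear in $\Ga$, and $\|\Ga\|\les x^{-2\la}$. By \eqref{top} and \eqref{coef}, $\|Z\|\les x^{-9\la/4}\Qb$. We write $\equiv$ for equality modulo terms of the form $\Ga*\Ga*Z$ and $\Om^2\,\Ga*\Ga*Z$. These terms have norm $\les x^{-7\la}\Qb$, so we must show that $D_3\XX\equiv0$.

By \eqref{in} and \eqref{rule},
\begin{align*}
D_3\trch&=-(1+\Om^2\trchb)\trch+4\Om^2(|\eta|^2-\mu),\\
D_3\trchb&=-(1+\Om^2\trchb)\trchb-2\Om^2|\hchb|^2 .
\end{align*}
Both expressions are $\equiv0$, because $1+\Om^2\trchb=\Om^2(\trchb+4)-(4\Om^2-1)$. That $D_3(\hch,\om,\om^\dagger,\etab)\equiv0$ is immediate from \eqref{in} and Definition \ref{renorm}. Thus $D_3G\equiv0$.

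Next, $\nab\Om^2=\Om^2(\eta+\etab)$ and \eqref{comm} give $[D_3,\nab]G\equiv0$. Differentiating the equations for $\trchb$, $\om$, $\om^\dagger$ and $\etab$, we find
\[
D_3\nab\trchb\equiv0,\qquad D_3(\nab\om+{}^*\nab\om^\dagger)\equiv2\Om^2(\nab\rho+{}^*\nab\sigma),\qquad D_3\sdiv\etab\equiv2\Om^2\sdiv\bb .
\]
On the other hand, \eqref{bianchi}, \eqref{rho3} and \eqref{in} give
\[
D_3\beta\equiv2\Om^2(\nab\rho+{}^*\nab\sigma),\qquad D_3\rho\equiv-\Om^2(2\sdiv\bb+\hch\cdot\ab),\qquad D_3(\hch\cdot\hchb)\equiv-2\Om^2\hch\cdot\ab .
\]
Hence $D_3\vkp\equiv0$ and $D_3\mub\equiv0$. Finally, \eqref{I2} follows from \eqref{evolution}, \eqref{coef} and $7\la\leq\frac14$.
\end{proof}

\subsection{Estimates along outgoing cones}
\begin{prop}\label{propout}
Let $Q=X+\ep Y+E^{1/2}$. Then $\|D_4(\eta,\hchb)\|\les Q$, and \eqref{I3} holds.
\end{prop}
\begin{proof}
By \eqref{lapse}, \eqref{out} and \eqref{rule},
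\begin{align*}
D_4(4\Om^2-1)&=-4\om-4\om(4\Om^2-1), & D_4\eta&=\etab-2\beta+G*(G,\eta),\\
D_4\hch&=-\hch-2\alpha+G*G, & D_4\hchb&=2\nab\hot\etab+4\hch+G*(G,\hchb).
\end{align*}
All four right sides have norm $\les Q$, by \eqref{BA} and the first line of \eqref{top}.

Similarly, $D_4\trch=-(\trch-1)-4\om+G*G$. By \eqref{comm},
\[
(D_4+1)\nab\trch=-4\nab\om+G*\nab G,
\]
and the right side has norm $\les Q$ by \eqref{top}.

To treat $\mu$, we use \eqref{comm} and \eqref{bianchi} to write
\begin{align*}
D_4\sdiv\eta&=-2\sdiv\beta+\sdiv\etab+G*\nab(G,\eta)+\eta*\nab G,\\
D_4\rho&=2\sdiv\beta-\rho+G*(\beta,\rho)+\hchb*\alpha .
\end{align*}
The terms $\sdiv\beta$ cancel in the sum, so
\[
D_4\mu=\rho-\sdiv\etab+G*(\nab G,\nab\eta,\beta,\rho,D_4\hchb)+(\eta,\hchb)*(\nab G,\alpha,D_4\hch).
\]
We have $\|G\|\leq\ep$ and $x^{2\la}\|(\eta,\hchb)\|\leq\ep$. Hence \eqref{top} and the bounds already obtained give
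\[
\|(D_4+2\la)(x^{2\la}\mu)\|=x^{2\la}\|D_4\mu\|\les Q .
\]
Thus each entry $\phi$ of $\YY$ satisfies $\|(D_4+c)\phi\|\les Q$ with a constant $c\geq0$. By \eqref{evolution} and \eqref{coef}, $D_4Y\leq CQ$. This gives \eqref{I3} once $C\ep\leq2\la$.
\end{proof}

\subsection{End of the proof of Theorem \ref{M2}}
Theorem \ref{M1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{sources}
\Iout x^{2\la}E^{1/2}\les\ep_0,\qquad \Iin x^{-1/4}\Eb^{1/2}\les\ep_0\sum_{n\geq0}2^{n(\frac14-\frac12+\la)}\les\ep_0 .
\end{equation}
For the second bound we have cut the cone into the pieces $2^{-n-1}\leq x\leq2^{-n}$.

Let $X^*(y)\leq\ep$ be the supremum of $X$ over the spheres of $\kk_t$ on which $x\geq y$. Inequality \eqref{I3} reads $D_4(x^{2\la}Y)\leq Cx^{2\la}(X+E^{1/2})$. Lemma \ref{data} and \eqref{sources} therefore give
\begin{equation}\label{YX}
x^{2\la}Y\les\ep_0+X^*(x).
\end{equation}
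We insert this in \eqref{I2} and integrate. Since $\frac14+2\la\leq\frac12$, we get
\[
X^*(y)\les\ep_0+\int_y^1z^{-1/2}X^*(z)\,dz .
\]
Gronwall's lemma gives $X^*\les\ep_0$, and then \eqref{YX} gives $Y\les\ep_0x^{-2\la}$.\qed

\begin{rk}
Theorem \ref{M2} bounds $\vkp$, $\mub$ and $\nab\trchb$ in $H^2(S)$ without the loss $(r/|u|)^\de$ allowed in $\mo$.
\end{rk}

\section{Recovery of the fundamental norms (proof of Theorem \ref{M3})}\label{secrec}
By \eqref{round} and Theorem \ref{M2}, $|r/R-1|\les\ep_0$. This bounds the last term of $\mo$. It also allows us to replace $r$ by $R$ everywhere else in $\mo$ and $\mr$, including in the definition of $\Ga_g$.

\subsection{Estimates for \texorpdfstring{$\mr$}{R}}
We have $\|(\rhoc,\sic)-\psi_2\|\les Y$, and $|\Om|_\infty\|\psi_j\|\les x^{-\la/2}\|\Om\psi_j\|$ by \eqref{coef}. Moreover $m_3\geq x$, and on each cone $x$ is smallest at the future endpoint. Theorems \ref{M1} and \ref{M2} and $\de\geq10\la$ therefore give
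\[
\mr^2\les\sup_{\kk_t}\Big\{\Iout x^{2\de}(E+Y^2)+x^{2\de-\la}\Iin(\Eb+Y^2)\Big\}\les\ep_0^2 .
\]

\subsection{Estimates for \texorpdfstring{$\mo$}{O}}
We need three further bounds. First, $D_4\log(2\Om)=-2\om$ and $|\om|_\infty\les\ep_0$ give
\begin{equation}\label{logOm}
|\log(2\Om)|\les\ep_0(1+|\log x|).
\end{equation}

Second, the last Bianchi equation reads
\[
D_4\psi_4=\psi_4-2\DD_3^*\psi_3+G*(\psi_3,\psi_4)+\hchb*\psi_2 .
\]
By \eqref{evolution} with $q=1$, we have $D_4\|\psi_4\|_1\leq(1+\la)\|\psi_4\|_1+Cx^{-1/2}E^{1/2}$. Hence, by \eqref{sources},
\begin{equation}\label{alphab}
x^{1+\la}\|\ab\|_1\les\ep_0+\Iout x^{1/2}E^{1/2}\les\ep_0 .
\end{equation}

Third, we need second derivatives in $L^4$. For $V=\nab^2\phi$ we have
\[
D_i|V|_4^4\les|D_iV|_2|V|_6^3+|\theta_i|_\infty|V|_4^4 .
\]
Using $|V|_6^3\les|V|_4^2\|V\|_1$ and \eqref{comm}, we obtain the trace inequality
\[
D_i|\nab^2\phi|_4^2\les\|D_i\phi\|^2+(1+\|\theta_i\|)\|\phi\|_3^2 .
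\]
We estimate its right side by \eqref{top} and Propositions \ref{propin} and \ref{propout}. For $\phi=G$ and $i=3$, it is $\les x^{-14\la}\Qb^2$. For $i=4$, it is $\les x^{-4\la}(X^2+Y^2+E)$ if $\phi=\eta$, and $\les x^{-1}(X^2+Y^2+E)$ if $\phi=\hchb$. By Theorems \ref{M1} and \ref{M2},
\[
\Iin\Qb^2\les\ep_0^2x^{-2\la},\qquad \Iout(X^2+Y^2+E)\les\ep_0^2x^{-4\la}.
\]
Integrating from $\Si_0$, we conclude that
\begin{equation}\label{L4}
|\nab^2(G,\eta)|_4\les\ep_0x^{-8\la},\qquad |\nab^2\hchb|_4\les\ep_0x^{-\frac12-2\la}.
\end{equation}

We can now bound each term of $\mo$. By \eqref{hodge}, the components $\beta,\rhoc,\sic$ are linear in $(\nab G,\mub,G,G*G)$, and $\bb$ is linear in $(\nab\hchb,\nab G,G,G*G,G*\hchb)$. The derivatives of $\log(2\Om)$ are given by \eqref{lapse}. Theorem \ref{M2}, the embedding $H^1\subset L^4$ and \eqref{logOm}--\eqref{L4} thus show that the following quantities are $\les\ep_0$:
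\begin{gather*}
[r\Ga_g^{(1)}]_{4,0},\qquad [r(\Ga_b^{(1)},\Ga_w^{(1)})]_{4,2\la},\qquad [r(\Ga_g^{(2)},\Ga_b^{(2)})]_{4,8\la},\qquad [r\Ga_w^{(2)}]_{4,\frac12+2\la},\\
\|(\nab\trchb,\vkp,\mub)\|,\qquad x^{4\la}\|(\nab\trch,\mu)\|,\qquad x^{2\la}\|\bb\|_1,\qquad x^{1+\la}\|\ab\|_1 .
\end{gather*}
Here the first line is in the notation of Section \ref{secnorms}. Since $8\la\leq\min(\de_0,\de)$, these bounds and \eqref{logOm} give $\mo\les\ep_0$. This proves Theorem \ref{M3}.\qed

\appendix
\section{Local continuation}\label{app}
The following argument is the usual propagation of regularity in double null gauge; compare \cite{Luk,LuRo}. Decay plays no role in it.

\begin{prop}\label{cont}
Let $t_*<u_0+\ub_*$. If the solution and its foliation are smooth on $\kk_{t_*}$ and satisfy \eqref{BA}, then they extend smoothly to $\kk_t$ for some $t>t_*$.
\end{prop}
\begin{proof}
In this proof, constants may depend on the data, on $\ub_*$ and on the number of derivatives. The functions $R$, $x$ and $\Om$ are bounded above and below.

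\emph{Step 1: angular derivatives.} Let $\Lambda=(\chi,\chib,\eta,\etab,\om)$, $\psi=(\psi_0,\dots,\psi_4)$ and
\[
P_q=1+\sup\big(\|\Lambda\|_q+\|\rho\|_{q-1}\big),\qquad F_q^2=\sup\sum_{j=0}^3\Big(\Iout\|\psi_j\|_q^2+\Iin\|\psi_{j+1}\|_q^2\Big).
\]
For $q=2$ these are finite by \eqref{BA}, \eqref{hodge} and Theorem \ref{M1}. Let $q\geq3$, and assume that $P_{q-1}$ and $F_{q-1}$ are finite. Then $\|\Om^{\pm1}\|_q\les1$ by \eqref{lapse}, and $\|\K\|_{q-1}+\|\theta_i\|_q\les P_q$. We also have
\[
\|\phi*\phi'\|_q\les\|\phi\|_q\|\phi'\|_{q-1}+\|\phi\|_{q-1}\|\phi'\|_q .
\]
So, when the proofs of \eqref{evolution} and \eqref{ibp} are repeated with $q$ derivatives, every commutator applied to $\phi$ has $L^2$ norm $\les\|\phi\|_q+P_q\|\phi\|_{q-1}$. The same bound holds for $\|\Lambda*\phi\|_q$.

For $h>0$ and a sphere $S(u,\ub)\subset\kk_{t_*}$, consider the compact triangle
\[
\Delta=\{u'\leq u,\ \ub'\leq\ub,\ u'+\ub'\geq t_*-h\},
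\]
and restrict the suprema and integrals in $P_q$ and $F_q$ to $\Delta$. Its null sides have length at most $h$, so $\iint_\Delta\|\psi\|_q^2\les hF_q^2$. The outgoing equations for $\chi,\eta$ and the incoming equations for $\chib,\etab,\om,\rho$ give
\[
P_q\leq C_h+Ch^{1/2}(P_q+F_q).
\]
The energy identity for the pairs $(\psi_j,\Om\psi_{j+1})$, without weights, gives
\[
F_q^2\leq C_h+C\iint_\Delta\big(\|\psi\|_q+P_q\|\psi\|_{q-1}\big)\|\psi\|_q\leq C_h+Ch(F_q+P_q)F_q .
\]
Here $C_h$ depends on the smooth solution on the compact slice $u+\ub=t_*-h$, the constant $C$ is independent of $h$, and neither depends on $\Delta$. For small $h$ this bounds $P_q+F_q$ uniformly in $\Delta$, which completes the induction.

Integrating \eqref{bianchi} as transport equations now bounds $\|\psi\|_q$ for every $q$. In the original, unscaled variables we have $\pr_\ub\ga=2\chi$ and $\pr_\ub b=[e_4,\Om^2e_3]=2\Om^2(\etab-\eta)$. It follows that $\ga^{\pm1}$, $b$, $\Om^{\pm1}$, $\Lambda$ and $\psi$ are bounded together with all their angular coordinate derivatives.

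\emph{Step 2: the other derivatives.} Split the unknowns into
\[
U'=(\alpha,\om,\etab),\qquad U''=(\ab,\eta,\Om,b),\qquad U^0=(\ga,\chi,\chib,\beta,\rho,\sigma,\bb).
\]
The equations express $(\pr_u+b)(U',U^0)$ and $\pr_\ub(U'',U^0)$ as smooth functions of the unknowns and their first angular derivatives. The right side for $U'$ contains no derivative of $U'$, and that for $U''$ contains no derivative of $U''$.

Suppose that all derivatives of order at most $n$ in $(u,\ub)$, and of any angular order, are bounded. The equations then bound all those of order $n+1$ in $(u,\ub)$, except for $\pr_\ub^{n+1}U'$, $\pr_u^{n+1}U''$ and their angular derivatives. These two quantities solve linear transport equations along $\pr_u+b$ and $\pr_\ub$, respectively, whose coefficients, sources and initial values are bounded with all angular derivatives. So they obey the same bounds. By induction, all derivatives of $\g$ are bounded on $\kk_{t_*}$.

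\emph{Step 3: extension.} The data induced on the compact spacelike slices $u+\ub=t<t_*$ are thus uniformly nondegenerate and uniformly bounded in every $C^n$, up to the boundary. By the local existence and uniqueness theorem \cite{cb,cbg}, they have a smooth development in their domain of dependence, for a time that is bounded below independently of $t$. The same holds for the solutions $u,\ub$ of the eikonal equation, by the method of characteristics. Taking $t$ close to $t_*$ gives the extension.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alinhac} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.
\bibitem{Bieri} L. Bieri, \emph{An extension of the stability theorem of the Minkowski space in general relativity}, J. Differential Geom. 86 (2010), 17--70.
\bibitem{ChK} X. Chen and S. Klainerman, \emph{Forward construction of vacuum initial data with borderline decay}, arXiv:2606.08716.
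\bibitem{cb} Y. Choquet-Bruhat, \emph{Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Acta Math. 88 (1952), 141--225.
\bibitem{cbg} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.
\bibitem{Chr} D. Christodoulou, \emph{The formation of black holes in general relativity}, EMS Monographs in Mathematics, 2009.
\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton Mathematical Series 41, 1993.
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.
\bibitem{Friedrich} H. Friedrich, \emph{Spin-2 fields on Minkowski space near space-like and null infinity}, Class. Quantum Grav. 20 (2003), 101--117.
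\bibitem{Hintz} P. Hintz, \emph{Exterior stability of Minkowski space in generalized harmonic gauge}, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{HV} P. Hintz and A. Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE 6 (2020).
\bibitem{Holzegel} G. Holzegel, \emph{Ultimately Schwarzschildean spacetimes and the black hole stability problem}, arXiv:1010.3216.
\bibitem{KN} S. Klainerman and F. Nicol\`o, \emph{The evolution problem in general relativity}, Progress in Mathematical Physics 25, Birkh\"auser, 2003.
\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.
\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{Stability of Minkowski spacetime in wave coordinates with arbitrarily slow decay}, arXiv:2612.50780.
\bibitem{LR} H. Lindblad and I. Rodnianski, \emph{The global stability of Minkowski space-time in harmonic gauge}, Ann. of Math. 171 (2010), 1401--1477.
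\bibitem{Luk} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, Int. Math. Res. Not. (2012), 4625--4678.
\bibitem{LOW} J. Luk, S.-J. Oh and C. Warnick, \emph{Stability of the Minkowski spacetime in Newman--Unti gauge}, arXiv:2606.31090.
\bibitem{LuRo} J. Luk and I. Rodnianski, \emph{Local propagation of impulsive gravitational waves}, Comm. Pure Appl. Math. 68 (2015), 511--624.
\bibitem{OO} T. A. Oliynyk and J. A. Olvera-Santamar\'ia, \emph{A Fuchsian viewpoint on the weak null condition}, arXiv:2012.04807.
\bibitem{Shen22} D. Shen, \emph{Stability of Minkowski spacetime in exterior regions}, arXiv:2211.15230.
\bibitem{Shen23} D. Shen, \emph{Global stability of Minkowski spacetime with minimal decay}, arXiv:2310.07483.
\bibitem{Shen24} D. Shen, \emph{Exterior stability of Minkowski spacetime with borderline decay}, arXiv:2405.00735.
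\bibitem{Survey} D. Shen, \emph{The stability of Minkowski spacetime}, arXiv:2605.26506.
\bibitem{Shen26} D. Shen, \emph{Global stability of Minkowski spacetime with borderline decay}, arXiv:2611.36865.
\bibitem{SW} D. Shen and J. Wan, \emph{Vacuum initial data with minimal decay and borderline decay}, arXiv:2602.01557.
\bibitem{Taylor} M. Taylor, \emph{The global nonlinear stability of Minkowski space for the massless Einstein--Vlasov system}, Ann. PDE 3 (2017).
\bibitem{Topping} P. Topping, \emph{The isoperimetric inequality on a surface}, Manuscripta Math. 100 (1999), 23--33.
\end{thebibliography}
\end{document}
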